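\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[font=small,labelfont=bf,labelsep=period]{caption}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\orth}{\bar\rho}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Rec}{Rec}

\title{The Right Wing of the Smile Beyond SABR:\\
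A Least-Action Principle and a Transition at $H=1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a forward with a CEV-type backbone, absorbed at zero, whose log-volatility is any
Lipschitz functional of a continuous Gaussian Volterra process. At fixed maturity, the
logarithm of its right tail is asymptotic to minus the least Cameron--Martin energy of a
deterministic path that survives and reaches the strike. This is a general, corrected form
of Henry-Labord\`ere's wing formula, which Cao and Huang had obtained for SABR. For
Gaussian log-volatility we reduce the rate to a variational formula in which survival is
charged only while volatility sets new records. The wings of $\lambda$-SABR,
time-dependent SABR, exponential Ornstein--Uhlenbeck volatility and rough SABR follow in
closed form. Negative correlation lowers the wing for Hurst index $H\ge1/2$, but not for
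$H<1/2$. In the rough case it changes the log-tail at log-moneyness $k$ by a term of exact
order $k^{(1+6H)/(1+2H)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent A forward that is absorbed at zero can finish at a high level only along a path
that stays positive. Under negative correlation this requirement works against the rise in
volatility that produces the large value. We determine what it costs, at fixed maturity,
in a class of models containing SABR, its mean-reverting versions, and multi-factor and
rough Bergomi dynamics with a CEV backbone. The cost is always given by a deterministic
control problem. Its size depends on how volatility responds over very short times, and
for rough volatility it disappears from the leading order.

\subsection{The Problem and the Class of Models}\label{sec:problem}
Henry-Labord\`ere \cite[Ch.~10]{HL} proposed that extreme strikes in a
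stochastic-volatility model are governed by a geodesic distance. For the SABR model
\cite{HKLW} with exponent $\beta<1$ and volatility of volatility $\nu$, he conjectured
that the implied volatility tends to $\nu/(1-\beta)$ whatever the correlation $\rho$. Cao
and Huang \cite{CH} proved that the limit is
\[
\frac{\nu s_\rho}{1-\beta},\qquad s_\rho:=\sqrt{1-(\rho\wedge0)^2},
\]
and that the right distance is the one measured inside the survival domain. They reach
this identification by computing both sides for SABR, and do not claim a general
principle. They list mean-reverting volatility, shifted SABR and absorbed normal SABR as
open. Two questions therefore remain. Is there a general wing formula? And is the factor
$s_\rho$ a consequence of absorption, or a peculiarity of SABR?

Fix $T>0$. Let $B=(Z,Z^\perp)$ be a standard Brownian motion in $\R^d\times\R$, with its
augmented filtration. Let $\rho:[0,T]\to\R^d$ be measurable with $\sup|\rho|<1$, and put
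$\orth:=\sqrt{1-|\rho|^2}$ and $\ee:=(\rho,\orth)$. The forward solves
\begin{equation}\label{eq:model}
dF_t=a_t\,\varsigma(F_t)\,dW_t,\qquad dW_t=\ee(t)\cdot dB_t,\qquad F_0=f_0>0,
\end{equation}
and is absorbed at zero. Two assumptions are in force throughout.

\begin{itemize}
\item[(A1)] The backbone $\varsigma:(0,\infty)\to(0,\infty)$ is $C^1$ and nondecreasing,
$\mathcal X(f):=\int_0^f du/\varsigma(u)$ is finite for all $f$, and
$\bar b:=\frac12\sup\mathcal X\varsigma'<\infty$.
\item[(A2)] $a=\exp\Phi(Y)$. Here $Y_t=\int_0^tK(t,s)\,dZ_s$ is a finite-dimensional
process with a deterministic kernel and continuous paths, and $\Phi$ is a
non-anticipative map from continuous paths to $C([0,T])$ that is Lipschitz in the
supremum norm.
\end{itemize}

Assumption (A1) covers $\varsigma(f)=f^\beta$ for $\beta\in[0,1)$, hence also absorbed
normal SABR and, applied to the shifted forward, shifted SABR. Assumption (A2) covers
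SABR, $\lambda$-SABR, multi-factor and mixed Bergomi volatility, and rough Bergomi
volatility \cite{BFG,FG}. No Markov or semimartingale property is required of $a$. We
write $\sigma_{\BS}(k)$ for the implied volatility at strike $f_0e^k$, and
\[
P(k):=\Prob(F_T\ge f_0e^k),\qquad x_0:=\mathcal X(f_0),\qquad
m:=\mathcal X(f_0e^k),\qquad n:=\ln m .
\]
For $\varsigma(f)=f^\beta$ one has $n=(1-\beta)k+O(1)$.

\subsection{Main Results}\label{sec:results}
A \emph{control} is a function $h=(z,y)\in L^2([0,T];\R^d\times\R)$, with norm $\|h\|$.
Write $(Kz)_t:=\int_0^tK(t,s)z_s\,ds$, and define the \emph{skeleton} of $h$ by
\[
a^h:=\exp\Phi(Kz),\qquad A^h:=\ee\cdot h,\qquad x^h_t:=x_0+\int_0^ta^h_sA^h_s\,ds .
\]
The control is \emph{admissible at level $m$} if $x^h>0$ on $[0,T]$ and $x^h_T\ge m$. Put
\begin{equation}\label{eq:S}
S(m):=\inf\bigl\{\tfrac12\|h\|^2:\ h\text{ is admissible at level }m\bigr\}.
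\end{equation}

\begin{theorem}[Least-Action Principle]\label{thm:action}
Under \textup{(A1)} and \textup{(A2)},
\[
\lim_{k\to\infty}\frac{-\ln P(k)}{S(m)}=1 .
\]
\end{theorem}

For $a=\alpha e^{\nu Z}$, the energy of a control is the hyperbolic energy of its
skeleton, so $2TS(m)$ is the squared distance to the target inside the survival domain.
The It\^o term in the SABR volatility changes $\sqrt{S}$ only by $O(1)$.
Theorem~\ref{thm:action} thus extends \cite[Corollary~6.2]{CH} to the whole class. The
backbone enters only through $x_0$ and $m$. The drift of the volatility, on the other
hand, is part of the skeleton, and we shall see that it cannot be dropped in general.

Our second result evaluates $S(m)$ for \emph{Gaussian log-volatility}, meaning
$a_t=\alpha(t)e^{Y_t}$ with $Y$ scalar and $\alpha$ continuous and positive. We
distinguish two classes of kernels.

\begin{itemize}
\item $K$ is \emph{rough} if there is a compact operator
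$\mathsf U:L^2\to L^2([0,T];\R^d)$ with $K\mathsf Uv=\int_0^\cdot v$ for all $v\in L^2$.
\item $K$ is \emph{regular} if every $Kz$ is absolutely continuous and
$\mathsf Dz:=\frac{d}{dt}Kz=\kappa\cdot z+\mathsf Gz$, where $\kappa:[0,T]\to\R^d$ is
bounded and measurable, $\mathsf G$ is compact into $L^2$, and $\mathsf D$ has dense range
in $L^2$.
\end{itemize}

One should think of $\kappa(t)$ as $K(t,t)$. Sums of exponentials are regular. The kernel
$(t-s)^{H-1/2}$ is rough for $H<1/2$ and regular for $H\ge1/2$. Every nonzero completely
monotone convolution kernel is one or the other (Lemma~\ref{lem:kernels}).

For a control $h$ put $\varphi:=Kz$ and $M_t:=\max_{s\le t}\varphi_s$. With
$A^-:=\max(-A,0)$, define
\begin{equation}\label{eq:J}
\Lambda_0:=\frac1{2\max_{t\le T}\Var Y_t},\qquad
J(h):=\frac12\|h\|^2+\int_0^T\frac{(A^h_t)^-\,\dot M_t}{|\kappa(t)|+\rho(t)\cdot\kappa(t)}\,dt .
\end{equation}
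The functional $J$ is used for regular kernels only, with the conventions $0/0=0$ and
$r/0=\infty$ for $r>0$.

\begin{theorem}[The Rate for Gaussian Log-Volatility]\label{thm:rate}
If $K$ is rough or regular, then $-\ln P(k)/n^2\to\Lambda\in(0,\infty)$, where
\[
\Lambda=
\begin{cases}
\Lambda_0,&K\text{ rough},\\[3pt]
\min\{J(h):M_T\ge1\},&K\text{ regular}.
\end{cases}
\]
If in addition $\ln\mathcal X(f)/\ln f\to1-\beta>0$ as $f\to\infty$, then
\begin{equation}\label{eq:wing}
\sigma_{\BS}(k)\longrightarrow\sigma_\infty:=\frac1{(1-\beta)\sqrt{2\Lambda T}} .
\end{equation}
\end{theorem}

In the remaining statements $d=1$, $\varsigma(f)=f^\beta$ with $\beta\in[0,1)$, and $\rho$
is constant unless indicated. The \emph{fractional model} has Gaussian log-volatility with
$K(t,s)=\nu\sqrt{2H}(t-s)^{H-1/2}$, where $\nu>0$ and $H\in(0,1)$. For $H<1/2$ it is the
rough SABR model of \cite{FG}.

\begin{corollary}[Explicit Wing Limits]\label{cor:table}
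In each model of Table~\ref{tab:wings}, the implied volatility converges to the value
$\sigma_\infty$ given there.
\end{corollary}

\begin{table}[ht]\centering\small
\begin{tabular}{lll}
\toprule
Model & Volatility & $(1-\beta)^2\,T\,\sigma_\infty^2$\\ \midrule
$\lambda$-SABR & $da=\lambda(\bar a-a)\,dt+\nu a\,dZ$ & $\nu^2s_\rho^2\,T$\\[3pt]
Time-dependent SABR & $da=\nu(t)a\,dZ$, correlation $\rho(t)$ & $\int_0^T\nu(t)^2s_{\rho(t)}^2\,dt$\\[3pt]
Exponential OU & $K(t,s)=\nu e^{-\lambda(t-s)}$ & $\nu^2s_\rho^2\,(1-e^{-2\lambda T})/(2\lambda)$\\[3pt]
Rough SABR & fractional model, $H<1/2$ & $\nu^2T^{2H}$\\
\bottomrule
\end{tabular}
\caption{Right-wing limits. Here $\lambda,\bar a\ge0$, the function $\nu(\cdot)$ is
bounded, measurable and positive, and the third entry is read as a limit when
$\lambda=0$.}\label{tab:wings}
\end{table}

The third row depends on $\lambda$ although the diffusion metric does not, so no formula
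based on a distance alone can hold in general. The last row does not depend on $\rho$.
This is one side of a sharp transition.

\begin{corollary}[Transition at $H=1/2$]\label{cor:transition}
In the fractional model put $\sigma_0:=\nu T^{H-1/2}/(1-\beta)$. If $\rho\ge0$, then
$\sigma_\infty=\sigma_0$. If $\rho<0$, then
\[
\sigma_\infty=\sigma_0\ \ (H<\tfrac12),\qquad
\sigma_\infty=\orth\,\sigma_0\ \ (H=\tfrac12),\qquad
\max(\orth,c_H)\,\sigma_0\le\sigma_\infty<\sigma_0\ \ (H>\tfrac12),
\]
where $c_H>0$ depends only on $H$.
\end{corollary}

So a correlation-independent wing, which Henry-Labord\`ere expected for SABR, occurs
exactly when volatility is rough. Moreover $H=1/2$ is the only index at which the wing
collapses as $\rho\downarrow-1$. Our last result shows where the correlation goes in the
rough case. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{theorem}[The Cost of Survival in Rough SABR]\label{thm:second}
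In the fractional model with $H<1/2$, put
\[
\theta:=\frac{1-2H}{1+2H},\qquad \Delta:=-\ln P(k)-\frac{n^2}{2\nu^2T^{2H}} .
\]
As $k\to\infty$, the following hold.
\begin{itemize}
\item[\textup{(i)}] If $\rho<0$, then $\Delta\asymp k^{2-\theta}=k^{(1+6H)/(1+2H)}$ and
$\sigma_0-\sigma_{\BS}(k)\asymp k^{-\theta}$.
\item[\textup{(ii)}] If $\rho\ge0$, then $\Delta=O(k\ln k)$ and
$\sigma_0-\sigma_{\BS}(k)=O(k^{-1}\ln k)$.
\end{itemize}
\end{theorem}

The exponent $2-\theta$ increases from $1$ to $2$ as $H$ increases from $0$ to $1/2$. The
jump in Corollary~\ref{cor:transition} occurs when this correction reaches the leading
order.

\subsection{Mechanism and Proof Strategy}\label{sec:mech}
\emph{Removing the noise.} Under a control of norm $R$, volatility may be as large as
$e^{CR}$, so neither the noise nor the singular drift of $\mathcal X(F)$ is small. Both
are nevertheless dominated by a cushion of size $\sqrt{V_t\ln R}$, where
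$V_t=\int_0^ta^2$. The orthogonal Brownian motion can supply this cushion at a cost of
order $\ln R\cdot\ln V_T=O(R\ln R)$, which is negligible against $R^2$. This observation
gives both halves of Theorem~\ref{thm:action}.

\emph{Records.} For Gaussian log-volatility and a control $nh$, the skeleton is
$x_0+n\int\alpha e^{n\varphi}A^h$. The integral is dominated by times at which $\varphi$
is near its running maximum, so survival requires $A^h\ge0$ only at those times. A control
can exploit this by alternating rapidly between two phases. In one, volatility sets
records and $A^h\ge0$. In the other, volatility waits just below its record and $A^h$ is
free. The second term of $J$ is the exact price of the best alternation. It is inversely
proportional to the instantaneous response $\kappa$, and for a rough kernel that response
is infinite.

\emph{The second order.} In rough SABR, the log-volatility can climb by $n$ through $n$
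spikes, each of which raises the record by one. A spike of width $w$ costs about $w^{-2H}$
to produce and $n^2w$ to protect. The two balance at $w=n^{-2/(1+2H)}$, and the total is
$n\cdot n^2w=n^{2-\theta}$.

\subsection{Relation to Prior Work}\label{sec:lit}
The closest work is \cite{CH}, which followed the uncorrelated SABR result of Benaim, Friz
and Lee \cite{BFL}. From \cite{CH} we take the role of survival, the removal of the
nonpositive Lamperti drift in the upper bound, and the idea of controlling that drift by a
bootstrap above a square-root barrier. The proofs there use the identity
$\int_0^t a\,dZ=(a_t-a_0)/\nu$, which is special to SABR. We do not use their tail
theorem, and we recover it as the case $\lambda=0$ of Table~\ref{tab:wings}.

Fixed-time tails have been expressed through energy functionals for local volatility
\cite{Forde}, and for models in which a scaling turns large strikes into small noise
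\cite{DFJV,CDD}. Uncorrelated Gaussian volatility is treated in \cite{GVZ}. For rough
volatility, small-time large deviations go back to \cite{FZ}. Fukasawa, Jacquier and
Oumgari \cite{FJO} find the small-time probability of absorption in rough SABR, which also
does not depend on $\rho$. For $\beta=1$ the wing is tied to moment explosions, studied by
Gassiat \cite{Gassiat} and by Bourdon and Jeannin \cite{BJ}. The latter also transfer a
deterministic Cameron--Martin estimate to the Gaussian input, by isoperimetry. To our
knowledge, the fixed-maturity right wing with $\beta<1$ and nonzero correlation was not
known for any model in Table~\ref{tab:wings} other than SABR.

The closed-form rough SABR formula of Fukasawa and Gatheral
\cite[(3.4) and (5.2)]{FG} is designed for short maturities. Its large-strike limit is
$\sigma_0\sqrt{2H+3}/(2H+1)$, so by Corollary~\ref{cor:transition} it overstates the
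limit of the model, by about $49\%$ when $H=0.1$.

Our tools are classical. We use F\"ollmer's drift \cite{Follmer,Lehec}, in the spirit of
\cite{BD}, and the method of Young measures and laminates from the calculus of variations
\cite{Ball,Muller}.

\subsection{Scope and Organization}\label{sec:scope}
The maturity and the model are fixed in every limit. Assumption (A2) excludes volatilities
that can vanish, such as those of Heston and Stein--Stein. We do not treat $|\rho|=1$ or
the left wing. Theorem~\ref{thm:second} gives the order of the correction but not its
constant.

Section~\ref{sec:setup} fixes the tools. Sections~\ref{sec:upper} and~\ref{sec:lower}
prove Theorem~\ref{thm:action}. Section~\ref{sec:rate}, which is deterministic, proves
Theorem~\ref{thm:rate}, and Section~\ref{sec:explicit} derives the corollaries.
Section~\ref{sec:second} proves Theorem~\ref{thm:second}.

\section{Preliminaries}\label{sec:setup}

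Positive constants $c,C$ depend on the model and on the parameters fixed in the statement
at hand, never on $k$. They may change from line to line. We let $L>0$ be a Lipschitz
constant of $\Phi$, and write $A$ for $A^h$ when the control is clear.

\subsection{The Lamperti Coordinate and the Skeleton}
By (A1), $\varsigma$ grows at most linearly, so $\mathcal X$ maps $(0,\infty)$ onto
itself. Before absorption, It\^o's formula for $X:=\mathcal X(F)$ gives
\begin{equation}\label{eq:X}
dX_t=a_t\,dW_t-b_t\frac{a_t^2}{X_t}\,dt,\qquad
b_t:=\tfrac12X_t\,\varsigma'(F_t)\in[0,\bar b].
\end{equation}
Thus $P(k)=\Prob(E_m)$ with $E_m:=\{X_T\ge m\}$, and $X>0$ throughout $[0,T]$ on $E_m$.

Since $Y$ is Gaussian and continuous, $t\mapsto K(t,\cdot)\one_{[0,t]}$ is continuous in
$L^2$. Hence $K$ is a compact operator from $L^2$ to the continuous paths, and
\begin{equation}\label{eq:apriori}
\|\ln a^h\|_\infty\le C(1+\|h\|).
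\end{equation}
It follows that $S(m)\to\infty$. Taking $z=0$ and $y$ a large constant shows that
$S(m)<\infty$.

We often \emph{reset} $A^h$ to another function $A'\in L^2$, by adding $(A'-A^h)/\orth$ to
$y$. This leaves $a^h$ unchanged and moves $h$ by at most $C\|A'-A^h\|$.

\subsection{Changes of Measure}
Suppose that $\Q\ll\Prob$, that $h$ is progressively measurable with $\|h\|<\infty$, and
that $\widetilde B:=B-\int_0^\cdot h$ is a $\Q$-Brownian motion. Then
\[
Y=\widetilde Y+Kz,\qquad dW=d\widetilde W+A^h\,dt,
\]
where $\widetilde Y$ and $\widetilde W$ are built from $\widetilde B$ as $Y$ and $W$ are
from $B$. In particular the $\Q$-law of $\widetilde Y$ is the $\Prob$-law of $Y$. We use
two standard facts.

\begin{itemize}
\item[(F1)] The support of the law of $Y$ is the uniform closure of $K(L^2)$
\cite[Theorem~3.6.1]{Bog}. In particular $\Prob(\|Y\|_\infty\le\eta)>0$ for all $\eta>0$.
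\item[(F2)] If $\Prob(E)>0$ and $\Q=\Prob(\,\cdot\mid E)$, then there is such an $h$,
F\"ollmer's drift, with $\frac12\E^\Q\|h\|^2=-\ln\Prob(E)$ \cite{Follmer,Lehec}.
\end{itemize}

Put $V_t:=\int_0^ta^2\,ds$ and $N_t:=\int_0^ta\,d\widetilde W$. For $R>1$ put
$\ell:=4\sqrt{\ln R}$.

\begin{lemma}[Square-Root Envelope]\label{lem:envelope}
Fix $C_0$, and let $v_0\ge1/R$. With $\Q$-probability tending to $1$ as $R\to\infty$,
uniformly in $\Q$ and $v_0$,
\[
|N_t|\le\ell\sqrt{v_0+V_t}\qquad\text{for all $t\le T$ with }V_t\le e^{C_0R}.
\]
\end{lemma}
\begin{proof}
On an extension of the space, $N_t=\mathsf b(V_t)$ for a standard Brownian motion
$\mathsf b$. The range $v\le e^{C_0R}$ is covered by $O(R)$ blocks
$2^jv_0\le v_0+v\le2^{j+1}v_0$, $j\ge0$. A violation in block $j$ forces
$\sup_{v\le2^{j+1}v_0}|\mathsf b(v)|>\ell\sqrt{2^jv_0}$. This has probability at most
$2e^{-\ell^2/4}=2R^{-4}$.
\end{proof}

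\subsection{Transfer to Implied Volatility}
The first assertion below is contained in \cite{BF,GL}; see also \cite[Lemma~2.3]{CH}.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $-\ln P(k)=\Lambda'k^2+r(k)$ with $\Lambda'>0$, and put
$\sigma':=(2\Lambda'T)^{-1/2}$. If $r=o(k^2)$, then $\sigma_{\BS}(k)\to\sigma'$. If
$r\asymp k^{2-\theta}$ with $\theta\in(0,1)$, then
$\sigma'-\sigma_{\BS}(k)\asymp k^{-\theta}$. If $r=O(k\ln k)$, then
$\sigma'-\sigma_{\BS}(k)=O(k^{-1}\ln k)$.
\end{lemma}
\begin{proof}
The call price is $f_0\int_k^\infty e^xP(x)\,dx$. It is at least $f_0P(k+1)$. It is at most
$f_0e^{k-\psi(k)}$ whenever $P\le e^{-\psi}$ and $\psi'\ge2$ on $[k,\infty)$. So its
negative logarithm satisfies the same hypothesis as $-\ln P$. The Black--Scholes price
increases with $\sigma$, and its negative logarithm is $k^2/(2\sigma^2T)+O(k)$, locally
uniformly in $\sigma>0$ \cite[Appendix~B]{CH}. Comparing the two gives each claim.
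\end{proof}

\section{Upper Bound on the Tail}\label{sec:upper}

We first show that the noise cannot produce the tail more cheaply than a deterministic
control.

\begin{proposition}[Upper Bound]\label{prop:upper}
$\liminf_{m\to\infty}-\ln\Prob(E_m)/S(m)\ge1$.
\end{proposition}

We condition on $E_m$ and select one realization of F\"ollmer's drift. That control is
admissible up to the noise, and the next lemma repairs it.

\subsection{Repairing a Control}

\begin{lemma}[Repair]\label{lem:repair}
Fix $\eta\in(0,1)$, and put $v_0:=(\eta x_0/(2\ell))^2$. Let $\|h\|\le R$ and $m\ge2x_0$.
Let $a$ be a continuous function with $e^{-\eta}\le a/a^h\le e^\eta$, and put
$V_t=\int_0^ta^2$. Suppose that
\[
x_0+\int_0^taA^h\,ds+\ell\sqrt{v_0+V_t}
\]
is nonnegative for all $t\le T$, and is at least $m$ for $t=T$. Then, for
$R\ge R_0(\eta)$,
\[
\sqrt{2S(m)}\le\|h\|+C\eta R+C\sqrt{R\ln R},
\]
where $C$ does not depend on $\eta$.
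\end{lemma}
\begin{proof}
Put $\delta:=\ell\sqrt{v_0}=\eta x_0/2$ and
\[
A':=\frac{a}{a^h}\Bigl(A^h+\frac{\ell a}{2\sqrt{v_0+V}}\Bigr),\qquad
x'_t:=x_0+\int_0^ta^hA'\,ds .
\]
Then $x'_t=x_0+\int_0^taA^h+\ell\sqrt{v_0+V_t}-\delta$. Hence $x'\ge-\delta$ and
$x'_T\ge m-\delta$.

Reset $A^h$ to $A'':=A'+\eta|A'|$. The new skeleton is at least $x'_t+\eta|x'_t-x_0|$. The
map $x\mapsto x+\eta|x-x_0|$ is increasing, positive at $-\delta$, and at least $m$ at
$m-\delta$. So the new control is admissible at level $m$. Finally, by
\eqref{eq:apriori},
\[
\int_0^T\frac{a^2}{v_0+V}\,dt=\ln\Bigl(1+\frac{V_T}{v_0}\Bigr)\le CR,
\]
and therefore $\|A''-A^h\|\le C\eta R+C\sqrt{R\ln R}$.
\end{proof}

\subsection{Assembly}
\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Suppose that $-\ln\Prob(E_m)\le(1-2\eps)S(m)$ for some $\eps\in(0,\frac12)$ along a
sequence $m\to\infty$. Put $R:=\sqrt{2S(m)}$ and $\Q:=\Prob(\,\cdot\mid E_m)$, and let $h$
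be the drift of (F2). Fix $\eta\in(0,1)$ and consider three events.

\emph{(a)} $\|h\|^2\le(1-\eps)R^2$. By Markov's inequality this has $\Q$-probability at
least $\eps$.

\emph{(b)} $\|\widetilde Y-Kg\|_\infty\le\eta/L$ for some $g$ with $\|g\|\le r$. By (F1)
we can choose $r$, independent of $m$, so that this has probability at least $1-\eps/3$.

\emph{(c)} The event of Lemma~\ref{lem:envelope}, with $v_0$ as in
Lemma~\ref{lem:repair}. We choose $C_0$ so that (a) and (b) imply $V_T\le e^{C_0R}$ for
large $m$. This event has probability at least $1-\eps/3$ for large $m$.

Pick an outcome in $E_m$ and in all three events, and put
$\hat h:=(z+g,\ y-\rho\cdot g/\orth)$. Then $A^{\hat h}=A^h$ and
$e^{-\eta}\le a/a^{\hat h}\le e^\eta$. Also $\|\hat h\|\le\sqrt{1-\eps}\,R+Cr\le R$ for
large $m$. The drift in \eqref{eq:X} is nonpositive, so
\[
0<X_t\le x_0+\int_0^taA^{\hat h}\,ds+\ell\sqrt{v_0+V_t}\quad(t\le T),\qquad X_T\ge m .
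\]
Lemma~\ref{lem:repair} now gives $R\le\sqrt{1-\eps}\,R+C\eta R+o(R)$. This is false if
$\eta$ is small.
\end{proof}

\section{Lower Bound on the Tail}\label{sec:lower}

We now show that the forward can follow an admissible control at essentially the energy of
that control.

\begin{proposition}[Lower Bound]\label{prop:lower}
$\limsup_{m\to\infty}-\ln\Prob(E_m)/S(m)\le1$.
\end{proposition}

The main step is a quantitative estimate for controls that remain admissible when the
volatility is multiplied by a bounded factor. It is used again in
Section~\ref{sec:second}.

\subsection{Robust Controls}
Let $\Gamma>1$ and $\delta\in(0,x_0]$. Call $h$ \emph{$(\Gamma,\delta)$-robust at level
$m$} if
\[
\underline x_t:=x_0+\int_0^ta^h\bigl(\Gamma^{-1}A^+-\Gamma A^-\bigr)\,ds
\]
satisfies $\underline x\ge\delta$ on $[0,T]$ and $\underline x_T\ge m+x_0$.

\begin{lemma}[Following a Robust Control]\label{lem:robust}
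Fix $\Gamma$ and $\delta$. There is $C$ such that, if $R\ge C$, $\|h\|\le R$, and
$h=(z,y)$ is $(\Gamma,\delta)$-robust at level $m$, then
\[
-\ln\Prob(E_m)\le\tfrac12\|z\|^2+\tfrac12\bigl(\|y\|+C\sqrt{R\ln R}\bigr)^2+CR .
\]
\end{lemma}
\begin{proof}
Define the cushion $q$ and the constant $\mu$ by
\[
q_0:=\frac{\delta}{\ell\Gamma+2},\qquad
q_t:=\Bigl(q_0^2+\int_0^t(a^h)^2\,ds\Bigr)^{1/2},\qquad
\frac{2\mu}\Gamma-2\bar b\,\Gamma^2=\ell\Gamma+2 .
\]
Let $h'$ be obtained by resetting $A$ to $A+\mu a^h/q$. By \eqref{eq:apriori},
\[
\|h'-h\|^2\le C\mu^2\ln(q_T^2/q_0^2)\le CR\ln R .
\]
Let $\Q$ be the equivalent measure under which $B$ has the deterministic drift $h'$.

By (F1), the event $\{\|\widetilde Y\|_\infty\le L^{-1}\ln\Gamma\}$ has a
$\Q$-probability $p>0$ that depends only on $\Gamma$. On it,
$\Gamma^{-1}\le a/a^h\le\Gamma$. Apply Lemma~\ref{lem:envelope} with
$v_0=\Gamma^2q_0^2$, and a Gaussian tail bound to $\int h'\cdot d\widetilde B$. For large
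$R$ we obtain an event $G$ with $\Q(G)\ge p/2$ on which
\[
\Gamma^{-1}\le a/a^h\le\Gamma,\qquad |N_t|\le\ell\Gamma q_t\ \ (t\le T),\qquad
\int_0^Th'\cdot d\widetilde B\le CR .
\]

Work on $G$, and let $\tau:=\inf\{t:X_t\le q_t\}$. Note that $X_0>q_0$ and
$\int_0^t(a^h)^2/q=2(q_t-q_0)$. For $t\le\tau\wedge T$, \eqref{eq:X} gives
\[
X_t\ge\underline x_t+\frac{2\mu}\Gamma(q_t-q_0)-\ell\Gamma q_t-2\bar b\,\Gamma^2(q_t-q_0)
=\underline x_t-\delta+2q_t\ge2q_t .
\]
Hence $\tau>T$ and $X_T\ge\underline x_T-\delta\ge m$. Thus $G\subseteq E_m$, and
\[
\Prob(E_m)\ge\E^\Q\Bigl[\one_G\exp\Bigl(-\int_0^Th'\cdot d\widetilde B-\tfrac12\|h'\|^2\Bigr)\Bigr]
\ge\tfrac p2\exp\bigl(-CR-\tfrac12\|h'\|^2\bigr).\qedhere
\]
\end{proof}

\subsection{Assembly}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $\Gamma\in(1,2)$, and let $h$ be admissible at level $m$ with
$\frac12\|h\|^2\le S(m)+1$. Reset $A$ to $\Gamma^2A^+-\Gamma^{-2}A^-$. This moves $h$ by
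at most $C(\Gamma-1)\|h\|$, with $C$ independent of $\Gamma$. For the new control,
\[
\underline x_t-x_0=\int_0^ta^h\bigl(\Gamma A^+-\Gamma^{-1}A^-\bigr)\,ds
\ge\max\bigl\{\Gamma(x^h_t-x_0),\ \Gamma^{-1}(x^h_t-x_0)\bigr\}.
\]
So for large $m$ it is $(\Gamma,\delta)$-robust with $\delta=(1-\Gamma^{-1})x_0$.
Lemma~\ref{lem:robust} gives
\[
-\ln\Prob(E_m)\le\bigl(1+C(\Gamma-1)\bigr)^2S(m)+o(S(m)).
\]
Let $\Gamma\downarrow1$.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} prove Theorem~\ref{thm:action}.

\section{The Rate for Gaussian Log-Volatility}\label{sec:rate}

We now compute the action when $a=\alpha e^Y$. Put $m=e^n$ and replace $h$ by $nh$. Then
$\Lambda_n:=S(e^n)/n^2$ is the infimum of $\frac12\|h\|^2$ subject to
\begin{equation}\label{eq:scaled}
x_t:=x_0+n\int_0^t\alpha e^{n\varphi}A\,ds>0\quad(t\le T),\qquad x_T\ge e^n .
\end{equation}
Let $\underline\Lambda$ and $\overline\Lambda$ be the lower and upper limits of
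$\Lambda_n$ as $n\to\infty$. The \emph{record set} of $h$ is
$\Rec(h):=\{t:\varphi_t=M_t\}$. If $\varphi$ is absolutely continuous, so is $M$. In that
case $\dot M=\dot\varphi\ge0$ almost everywhere on $\Rec(h)$, and $\dot M=0$ off it.

We first prove bounds valid for every kernel, and then treat the two classes in turn.

\subsection{The Record Bound}

\begin{lemma}[Record Bound]\label{lem:record}
Let $K\ne0$. Then $\Lambda_0\le\underline\Lambda\le\overline\Lambda<\infty$, and for every
control $h$,
\begin{equation}\label{eq:record}
M_T\sqrt{2\overline\Lambda}\le\|h\|+\bigl\|\orth^{\,-1}A^-\one_{\Rec(h)}\bigr\| .
\end{equation}
\end{lemma}
\begin{proof}
By homogeneity it suffices to show that $\sqrt{2\overline\Lambda}$ is at most the right
side of \eqref{eq:record} whenever $M_T>1$. Fix $\eta\in(0,1)$, and reset $A$ to
$A^++\eta$ on $U_\eta:=\{\varphi>M-\eta\}$. As $\eta\downarrow0$, the sets $U_\eta$
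decrease to $\Rec(h)$, and the norm of the change tends to the last term of
\eqref{eq:record}. It remains to check \eqref{eq:scaled} for the new control and large
$n$.

Negative contributions to $x_t$ come from outside $U_\eta$, and total at most
$Cne^{n(M_t-\eta)}$. If $M_t\le\eta/2$, this is smaller than $x_0$ for large $n$. Suppose
that $M_t>\eta/2$. Put $\eta':=\min(\eta/4,(M_T-1)/2)$, and choose $r>0$ so that $\varphi$
oscillates by at most $\eta'$ on intervals of length $r$. Take $s\le t$ with
$\varphi_s=M_t$. Since $\varphi_0=0$, we have $s>r$. The interval $[s-r,s]$ lies in
$U_\eta$ and contributes at least $cne^{n(M_t-\eta')}$. This dominates the negative part,
uniformly in $t$. At $t=T$ the net contribution exceeds $e^n$, because $M_T-\eta'>1$. This
proves \eqref{eq:record}, and hence $\overline\Lambda<\infty$.

Near-minimizers for $\Lambda_n$ are therefore bounded in $L^2$, and satisfy
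\begin{equation}\label{eq:xM}
x_t\le Cne^{nM_t}.
\end{equation}
So $M_T\ge1-o(1)$. By Cauchy--Schwarz, $M_T^2\le\|z\|^2\max_t\Var Y_t$, which gives
$\underline\Lambda\ge\Lambda_0$.
\end{proof}

\subsection{Rough Kernels}
For a rough kernel, a sawtooth of negligible energy makes the record set as small as we
like.

\begin{proposition}[Rough Kernels]\label{prop:rough}
If $K$ is rough, then there are controls with $M_T$ arbitrarily close to $1$ for which the
right side of \eqref{eq:record} is arbitrarily close to $\sqrt{2\Lambda_0}$. Hence
$\Lambda_n\to\Lambda_0$.
\end{proposition}
\begin{proof}
Let $\tau$ maximize $\Var Y_t$. Put $z^*:=K(\tau,\cdot)\one_{[0,\tau]}/\Var Y_\tau$ and
$\varphi^*:=Kz^*$. Then $\|z^*\|^2=2\Lambda_0$ and $\max\varphi^*=1$.

Fix an integer $N\ge2$. Let $v_j$ have period $T/j$, and equal $-N$ on the first fraction
$1-1/N$ of each period and $N(N-1)$ on the rest. It has mean zero, so
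$v_j\rightharpoonup0$ in $L^2$ and $\|\mathsf Uv_j\|\to0$. The controls
$h^j:=(z^*+\mathsf Uv_j,0)$ converge to $(z^*,0)$ in $L^2$, and
$\varphi^j=\varphi^*+\int_0^\cdot v_j$.

A record time of $\varphi^j$ that is interior to an interval on which $v_j=-N$ belongs to
\[
D_N:=\Bigl\{t:\liminf_{s\uparrow t}\frac{\varphi^*_t-\varphi^*_s}{t-s}\ge N\Bigr\}.
\]
Hence $|\Rec(h^j)|\le T/N+|D_N|$. The sets $D_N$ decrease to the set where $\varphi^*$ has
left derivative $+\infty$. For any real function that set is null, by the
Denjoy--Young--Saks theorem \cite[Ch.~IX, \S4]{Saks}. So the last term of
\eqref{eq:record} tends to zero if we let $j\to\infty$ and then $N\to\infty$.
\end{proof}

\subsection{Regular Kernels: Oscillations Cannot Beat \texorpdfstring{$J$}{J}}
In this subsection and the next, $K$ is regular. We identify $\kappa$ with
$(\kappa,0)\in\R^{d+1}$ and put $\gamma:=|\kappa|+\ee\cdot\kappa$, the denominator in
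\eqref{eq:J}. It vanishes only where $\kappa=0$. The largest eigenvalue of
$\ee\kappa^\top+\kappa\ee^\top$ is $\gamma$, so
\begin{equation}\label{eq:eig}
(\ee\cdot\delta)(\kappa\cdot\delta)\le\tfrac12\gamma|\delta|^2\qquad(\delta\in\R^{d+1}).
\end{equation}

\begin{proposition}[Lower Bound on the Action]\label{prop:liminf}
There is a control $h$ with $M_T\ge1$ and $J(h)\le\underline\Lambda$.
\end{proposition}
\begin{proof}
Take controls $h^n$ satisfying \eqref{eq:scaled} with
$\frac12\|h^n\|^2\to\underline\Lambda$ and $h^n\rightharpoonup h$, along a subsequence. By
compactness, $\varphi^n\to\varphi$ uniformly and $\mathsf Gz^n\to\mathsf Gz$ in $L^2$. By
\eqref{eq:xM}, $M_T\ge1$.

\emph{The fast variable.} Put $u^n:=x^ne^{-n\varphi^n}>0$ and $\xi^n:=u^n/(1+u^n)$. Then
$\dot u^n=n(\alpha A^n-u^n\dot\varphi^n)$. For a continuous $\chi:[0,1]\to[0,1]$ let
\[
\Psi(u):=\int_0^u\chi\Bigl(\frac w{1+w}\Bigr)\frac{dw}{1+w}\in[0,\ln(1+u)] .
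\]
For $s<t$,
\[
\int_s^t\chi(\xi^n)\bigl((1-\xi^n)\alpha A^n-\xi^n\dot\varphi^n\bigr)\,dr
=\frac{\Psi(u^n_t)-\Psi(u^n_s)}n\ge-\frac{\ln(1+u^n_s)}n .
\]
By \eqref{eq:xM}, $u^n_s\le Cne^{n(M^n_s-\varphi^n_s)}$. So the right side tends to zero
whenever $s\in\Rec(h)$.

\emph{Passage to the limit.} Along a further subsequence, $(\xi^n,h^n)$ generates a Young
measure \cite{Ball}. This is a measurable family of probability measures
$\pi_t(d\xi,d\mathsf h)$ on $[0,1]\times\R^{d+1}$ such that
$f(t,\xi^n_t,h^n_t)\rightharpoonup\int f(t,\cdot)\,d\pi_t$ in $L^1$, for every
Carath\'eodory function $f$ for which the left side is uniformly integrable. In particular
$\int\mathsf h\,d\pi_t=h_t$ and, by truncation,
\begin{equation}\label{eq:young}
\int_0^T\!\!\int\tfrac12|\mathsf h|^2\,d\pi_t\,dt\le\underline\Lambda .
\end{equation}
Pass to the limit in the previous inequality, divide by $t-s$, and let $t\downarrow s$.
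Do this for a countable dense set of $\chi$. We find that, for almost every
$t\in\Rec(h)$ and all $\chi$,
\[
\int\chi(\xi)\Bigl((1-\xi)\,\alpha(t)\,\ee\cdot\mathsf h-\xi\bigl(\kappa\cdot\mathsf h+(\mathsf Gz)_t\bigr)\Bigr)\,d\pi_t\ge0 .
\]
Fix such a $t$, and let $\hat h$ be the conditional mean of $\mathsf h$ given $\xi$ under
$\pi_t$. Then $(1-\xi)\alpha\,\ee\cdot\hat h\ge\xi(\kappa\cdot\hat h+\mathsf Gz)$ almost
surely. Consequently, almost surely,
\begin{equation}\label{eq:phases}
\ee\cdot\hat h\ge0\qquad\text{or}\qquad\kappa\cdot\hat h+\mathsf Gz\le0 .
\end{equation}

\emph{Two phases.} Suppose that $A_t<0<\dot\varphi_t$, and let
$p:=\pi_t(\ee\cdot\hat h\ge0)$. Then $p<1$ because $A_t<0$, and $p>0$ by
\eqref{eq:phases}. Let $h_1$ and $h_2$ be the conditional means of $\hat h$ on
$\{\ee\cdot\hat h\ge0\}$ and on its complement, and put $\delta:=h_1-h_2$. Thus
$h_1=h_t+(1-p)\delta$ and $h_2=h_t-p\delta$. By \eqref{eq:phases},
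\[
(1-p)\,\ee\cdot\delta\ge A_t^-,\qquad p\,\kappa\cdot\delta\ge\dot\varphi_t .
\]
Multiplying and using \eqref{eq:eig} gives
$A_t^-\dot\varphi_t\le\frac12\gamma\,p(1-p)|\delta|^2$. In particular $\gamma>0$, and by
Jensen's inequality
\[
\int\tfrac12|\mathsf h|^2\,d\pi_t\ge\tfrac12|h_t|^2+\tfrac12p(1-p)|\delta|^2
\ge\tfrac12|h_t|^2+\frac{A_t^-\dot M_t}{\gamma}.
\]
At almost every other time $A_t^-\dot M_t=0$, and the same bound follows from Jensen's
inequality alone. Integrate and use \eqref{eq:young}.
\end{proof}

\subsection{Regular Kernels: Oscillations Attain \texorpdfstring{$J$}{J}}
We now build the two-phase control for which these inequalities are equalities.

\begin{proposition}[Upper Bound on the Action]\label{prop:limsup}
If $M_T\ge1$, then $\overline\Lambda\le J(h)$.
\end{proposition}
\begin{proof}
Assume $J(h)<\infty$, and let $O:=\{A<0,\ \dot M>0\}$. Almost everywhere on $O$ we have
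$\kappa\ne0$ and $\dot M=\dot\varphi$. There we set
\[
\delta:=\frac{|\kappa|A^-+\dot\varphi}{\gamma}\Bigl(\ee+\frac\kappa{|\kappa|}\Bigr),\qquad
p:=\frac{\dot\varphi}{|\kappa|A^-+\dot\varphi}.
\]
A direct computation gives
\begin{equation}\label{eq:laminate}
(1-p)\,\ee\cdot\delta=A^-,\qquad p\,\kappa\cdot\delta=\dot\varphi,\qquad
\tfrac12p(1-p)|\delta|^2=\frac{A^-\dot\varphi}\gamma .
\end{equation}

Fix $N$, and let $O_N:=O\cap\{|\delta|\le N\}$. Let $Q_j$ be the set of $t\in O_N$ for
which the fractional part of $jt$ is less than $p(t)$. Then
$\one_{Q_j}\rightharpoonup p\one_{O_N}$ weakly-$*$ in $L^\infty$. The controls
\[
h^j:=h+(\one_{Q_j}-p)\,\delta\,\one_{O_N}
\]
converge weakly to $h$. Since $(\one_{Q_j}-p)^2\rightharpoonup p(1-p)$ on $O_N$,
\eqref{eq:laminate} gives $\lim\frac12\|h^j\|^2\le J(h)$. Also $(A^j)^-\le A^-+N$.

Let $t\in\Rec(h)$ lie outside $O\setminus O_N$, and suppose that $A^j_t<0$. We claim that,
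apart from a null set,
\begin{equation}\label{eq:flat}
\dot\varphi^j_t=\bigl(\mathsf G(z^j-z)\bigr)_t .
\end{equation}
Indeed, $A^j=0$ on $Q_j$. On $O_N\setminus Q_j$, \eqref{eq:flat} is the second identity of
\eqref{eq:laminate}. Outside $O$ we have $h^j=h$ and $A<0$, so $\dot\varphi=\dot M=0$.

It remains to tilt these nearly flat pieces downward. Since $\mathsf D$ has dense range,
we can choose $g$ for which $Z_g:=\{\mathsf Dg>-\frac12\}$ has arbitrarily small measure.
Put $h^{j,\eps}:=h^j+\eps(g,0)$. We have $\dot\varphi^{j,\eps}\ge0$ almost everywhere on
$\Rec(h^{j,\eps})$. So by \eqref{eq:flat}, almost every $t\in\Rec(h^{j,\eps})$ with
$A^j_t<0$ lies in one of the sets
\[
O\setminus O_N,\qquad Z_g,\qquad\{\mathsf G(z^j-z)\ge\eps/2\},\qquad
\{0<M-\varphi\le2\|\varphi^{j,\eps}-\varphi\|_\infty\}.
\]
The last set accounts for the times outside $\Rec(h)$. By compactness of $\mathsf G$ and
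$K$, the measures of the last two sets tend to zero as $j\to\infty$ and then
$\eps\downarrow0$. In the same limit $M^{j,\eps}_T\to M_T\ge1$. Applying
\eqref{eq:record} to $h^{j,\eps}$ gives
\[
\sqrt{2\overline\Lambda}\le\sqrt{2J(h)}+C\|A^-\one_{O\setminus O_N}\|+C\|(A^-+N)\one_{Z_g}\| .
\]
Let $|Z_g|\to0$, and then $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By Theorem~\ref{thm:action}, it suffices to find the limit of $\Lambda_n$. For rough
kernels this is Proposition~\ref{prop:rough}. For regular kernels,
Propositions~\ref{prop:liminf} and~\ref{prop:limsup} show that the limit exists, equals
the infimum of $J$, and that the infimum is attained. The limit \eqref{eq:wing} follows
from Lemma~\ref{lem:transfer}.
\end{proof}

\section{Explicit Wing Limits}\label{sec:explicit}

We apply the two theorems to concrete models.

\subsection{Convolution Kernels}

\begin{lemma}[Classification]\label{lem:kernels}
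Let $K(t,s)=\kk(t-s)$ with values in $\R^d$.
\begin{itemize}
\item[\textup{(i)}] If $\kk$ is absolutely continuous on $[0,T]$ and does not vanish
identically near $0$, then $K$ is regular, with $\kappa=\kk(0)$.
\item[\textup{(ii)}] If some component satisfies $\kk_i*l=1$ with $l\in L^1$, then $K$ is
rough.
\item[\textup{(iii)}] A nonzero scalar completely monotone kernel is regular if
$\kk(0+)<\infty$, and rough if $\kk(0+)=\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Convolution with an $L^1$ function is compact on $L^2([0,T])$, being a norm limit of
Hilbert--Schmidt operators. For (ii), let $\mathsf Uv$ have $i$th component $l*v$ and all
others zero. For (i), take $\mathsf Gz=\kk'*z$. If $\mathsf D^*f=0$, then
$\int_s^T\kk(t-s)f(t)\,dt=0$ for all $s$, so $f=0$ by Titchmarsh's convolution theorem.

In (iii), a bounded kernel satisfies (i). In general a completely monotone kernel has a
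convolution inverse of the first kind, which is the sum of a point mass at $0$ and a
nonnegative locally integrable function \cite[Ch.~5, Theorem~5.4]{GLS}. A nonzero point
mass forces $\kk$ to be bounded, so an unbounded kernel satisfies (ii).
\end{proof}

From now on $d=1$. For a positive kernel $\kk$, the variance of $Y_t$ is strictly
increasing, and we put $z^*(s):=\kk(T-s)/\Var Y_T$.

\begin{proposition}[When Correlation Matters]\label{prop:matters}
Let $\rho$ be constant, and let $\kk>0$ on $(0,T]$ be rough or regular.
\begin{itemize}
\item[\textup{(i)}] $\Lambda_0\le\Lambda\le\Lambda_0/s_\rho^2$.
\item[\textup{(ii)}] For $\rho<0$, we have $\Lambda=\Lambda_0$ if and only if $\kk$ is
rough.
\item[\textup{(iii)}] If $\kk$ is rough and regular kernels $\kk_j$ converge to $\kk$ in
$L^2$, then $\Lambda(\kk_j)\to\Lambda_0(\kk)$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The control $(z^*,\rho^-z^*/\orth)$ has $A\ge0$, $M_T=1$ and energy
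$\Lambda_0/s_\rho^2$. Apply Lemma~\ref{lem:record}.

(ii) The only control with $M_T\ge1$ and energy at most $\Lambda_0$ is $(z^*,0)$. It has
$A<0$ almost everywhere, so in the regular case $J(z^*,0)>\Lambda_0$. As the minimum of $J$
is attained, $\Lambda>\Lambda_0$.

(iii) For a fixed control, $\kk_j*z\to\kk*z$ uniformly. A time that is not a record for
$\kk$ is therefore not a record for $\kk_j$ when $j$ is large. So the right side of
\eqref{eq:record} is upper semicontinuous in the kernel, and
Proposition~\ref{prop:rough} gives $\limsup\Lambda(\kk_j)\le\Lambda_0(\kk)$. Conversely,
$\Lambda(\kk_j)\ge\Lambda_0(\kk_j)\to\Lambda_0(\kk)$.
\end{proof}

Part (iii) applies to approximations of a rough kernel by sums of exponentials. The factor
$s_\rho$ is therefore not universal, even among finite-dimensional Markov models.

\subsection{Proofs of the Corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:table}]
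By Lemma~\ref{lem:transfer} it suffices to show that the last column of
Table~\ref{tab:wings} equals $1/(2\Lambda)$, where $\Lambda=\lim S(e^n)/n^2$. For rough
SABR this is Theorem~\ref{thm:rate}, since $\Var Y_T=\nu^2T^{2H}$.

\emph{$\lambda$-SABR.} Put $Y=\nu Z$ and $\lambda':=\lambda+\nu^2/2$. Then
\[
a_t=e^{Y_t-\lambda't}\Bigl(a_0+\lambda\bar a\int_0^te^{-Y_s+\lambda's}\,ds\Bigr),
\]
so (A2) holds with $L=2$, and $\dot a^h=\nu a^hz+\lambda\bar a-\lambda'a^h$. For an
admissible control put $x:=x^h$, $v:=a^h/\nu$ and $q:=x^2-2\rho xv+v^2$. Up to a constant,
$\frac12\ln q$ is the Fermi coordinate of \cite[\S6]{CH}. We have
\[
\tfrac12\dot q=\nu v\,\bigl(\orth^2v,\ \orth(x-\rho v)\bigr)\cdot h
+(v-\rho x)\frac{\lambda\bar a-\lambda'a^h}{\nu}.
\]
The vector multiplying $h$ has length $\orth\sqrt q$. Since $x>0$, we have
$\orth v\le s_\rho\sqrt q$. Hence
$\frac{d}{dt}\frac12\ln(1+q)\le\nu s_\rho|h|+C$. As $q_T\ge\orth^2e^{2n}$, this gives
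$\nu s_\rho\sqrt T\,\|h\|\ge n-C$.

Conversely, take the constant controls $z=(n+2\ln n)/(\nu T)$ and $y=1+\rho^-z/\orth$.
Then $A\ge\orth$ and $a^h_t\ge a_0e^{(\nu z-\lambda')t}$, so the control is admissible for
large $n$. Its energy is $(1+o(1))n^2/(2\nu^2s_\rho^2T)$.

\emph{A pointwise inequality.} The other two models are regular, with $\kappa=\nu$. Let
$\rho=-r<0$, so that $\gamma=\nu(1-r)$. Let $p,w\ge0$, and let $h=(z,y)\in\R^2$ satisfy
$z-w\le\orth^2p/2$. We claim that
\begin{equation}\label{eq:pointwise}
\tfrac12|h|^2+\frac{A^-w}{1-r}\ge pz-\tfrac12\orth^2p^2 .
\end{equation}
The vector $\mathsf q:=p((1,0)+r\ee)$ is orthogonal to $\ee$ and has first coordinate
$\orth^2p$, and
\[
\tfrac12|h|^2=pz-\tfrac12\orth^2p^2+prA+\tfrac12|\mathsf q-h|^2 .
\]
This settles the case $A\ge0$. If $A<0$, then \eqref{eq:eig} gives
$\frac12|\mathsf q-h|^2\ge A^-(\orth^2p-z)/(1-r)$. The left side of \eqref{eq:pointwise}
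then exceeds the right side by at least
\[
A^-\Bigl(\frac{\orth^2p-(z-w)}{1-r}-pr\Bigr)\ge A^-p\Bigl(\frac{1+r}2-r\Bigr)\ge0 .
\]

\emph{Time-dependent SABR.} Here $K(t,s)=\nu(s)$. Where $\dot M>0$ we have
$z=\dot M/\nu$, and the integrand of $J$ is at least $\dot M^2/(2\nu^2s_\rho^2)$. This is
clear if $\rho(t)\ge0$. Otherwise it is \eqref{eq:pointwise} with $w=z$ and
$p=z/\orth^2$. By Cauchy--Schwarz, $J\ge1/(2\int\nu^2s_\rho^2)$. Equality holds for $z$
proportional to $\nu s_\rho^2$ and $y=\rho^-z/\orth$.

\emph{Exponential OU.} By Proposition~\ref{prop:matters}(i), we need only prove
$J\ge\Lambda_0/\orth^2$ for $\rho<0$. Put $\Sigma_t:=\Var Y_t$, so that
$\dot\Sigma=\nu^2-2\lambda\Sigma\ge0$, and let $\mathcal W:=M^2/(2\orth^2\Sigma)$. Since
$M_t^2\le\Sigma_t\int_0^tz^2$, we have $\mathcal W_{0+}=0$. Where $\dot M=0$ we have
$\dot{\mathcal W}\le0$. Where $\dot M>0$, put $w:=\dot M/\nu$ and
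$p:=\nu M/(\orth^2\Sigma)$. Then
\[
z-w=\lambda M/\nu\le\orth^2p/2,\qquad\dot{\mathcal W}=pz-\tfrac12\orth^2p^2 .
\]
By \eqref{eq:pointwise}, the integrand of $J$ is at least $\dot{\mathcal W}$. Hence
$J\ge\mathcal W_T\ge\Lambda_0/\orth^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transition}]
Everything except the bound $\sigma_\infty\ge c_H\sigma_0$ follows from
Lemma~\ref{lem:kernels}, Proposition~\ref{prop:matters} and Corollary~\ref{cor:table}.

Let $H>1/2$ and $t_*:=2T/3$. Take $y=0$. Let $z=-1$ on $[0,T/3]$, let $z$ be the positive
constant on $(T/3,t_*]$ that makes $\varphi_{t_*}=0$, and let $z=0$ afterwards. Extend
$\kk$ by zero to negative arguments. The ratio $\kk(t-s)/\kk(t_*-s)$ is nonincreasing in
$s\in(0,t_*)$ if $t<t_*$, and strictly increasing if $t>t_*$. Since $z$ changes sign once
on $(0,t_*)$, it follows that $\varphi\le0$ on $[0,t_*]$ and $\varphi_T>0$. Thus
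$\dot M=0$ before $t_*$, and $A=0$ after $t_*$. So $\Lambda\le\|z\|^2/(2M_T^2)$ for every
$\rho$. By scaling, the ratio of this bound to $\Lambda_0$ depends only on $H$.
\end{proof}

\section{The Cost of Survival in Rough SABR}\label{sec:second}

This section proves Theorem~\ref{thm:second}. Throughout, $H<1/2$,
$\kk(t)=\nu\sqrt{2H}\,t^{H-1/2}$ and $\Sigma:=\nu^2T^{2H}$. We first construct a train of
spikes, and then show that no strategy is cheaper in order of magnitude.

The unconstrained optimal profile is
\[
\varphi^*(t):=(Kz^*)_t=\Sigma^{-1}\int_0^t\kk(u)\,\kk(T-t+u)\,du .
\]
Its derivative is
$\Sigma^{-1}\bigl(\kk(t)\kk(T)+\int_0^t\kk(u)|\kk'(T-t+u)|\,du\bigr)$. The substitution
$u=(T-t)v$, and the convergence of $\int_0^\infty v^{H-1/2}(1+v)^{H-3/2}\,dv$, give
\begin{equation}\label{eq:profile}
\dot\varphi^*(t)\asymp t^{H-1/2}+(T-t)^{2H-1},\qquad1-\varphi^*(t)\asymp(T-t)^{2H}
\qquad(0<t<T).
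\end{equation}

\subsection{A Train of Spikes}

\begin{proposition}[Upper Bound on the Excess Cost]\label{prop:spikes}
For large $n$, we have $\Delta\le Cn^{2-\theta}$ if $\rho<0$, and $\Delta\le Cn\ln n$ if
$\rho\ge0$.
\end{proposition}
\begin{proof}
Let $N:=\lceil n+C_1\ln n\rceil$, with $C_1$ a large constant. For $0\le j\le N$ define
$t_j$ by $\varphi^*(t_j)=j/N$, and put $I_j:=[t_j,t_{j+1}]$ for $j<N$. By
\eqref{eq:profile}, $|I_{N-1}|\asymp N^{-1/(2H)}$.

If $\rho\ge0$, take $z=Nz^*$ and $y=1$. Then $A\ge\orth$, and the interval $I_{N-1}$
contributes at least $cN^{-1/(2H)}e^N$ to the skeleton. So the control is
$(2,x_0)$-robust at level $e^n$, and Lemma~\ref{lem:robust} gives the claim. From now on
$\rho<0$.

\emph{The widths.} For $0\le j\le N-2$ put
\[
q_j:=1-j/N,\qquad z_j:=q_j^{(2H-1)/(4H)}\ge1,\qquad w_j:=c_1(Nz_j)^{-2/(1+2H)} .
\]
By \eqref{eq:profile}, on $I_j$ we have $T-t\asymp q_j^{1/(2H)}$, $z^*\asymp z_j$ and
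$\dot\varphi^*\le C(t^{H-1/2}+z_j^2)$. Integrating the last bound over $I_j$ gives
\[
|I_j|\ge c\min\bigl(N^{-2/(1+2H)},\ N^{-1}z_j^{-2}\bigr).
\]
Moreover $N^{-1}z_j^{-2}=(Nq_j)^\theta(Nz_j)^{-2/(1+2H)}$ and $Nq_j\ge1$. We can therefore
fix $c_1$ so small that $w_j\le|I_j|$ for all these $j$. Since $\theta<1$,
\begin{equation}\label{eq:sumw}
\sum_jN^2z_j^2w_j\asymp\sum_jw_j^{-2H}\asymp N^{4H/(1+2H)}\sum_jq_j^{-\theta}\asymp N^{2-\theta}.
\end{equation}

\emph{The perturbation of the volatility.} Define $\psi:=\sum_{j\le N-2}\psi_j$, where
\[
\psi_j(t):=-2\ln\Bigl(1+\frac{\operatorname{dist}(t,\R\setminus I_j)}{w_j}\Bigr).
\]
It vanishes at each $t_j$ and has a spike there. Let $l(t)=c\,t^{-H-1/2}$ satisfy
$\kk*l=1$, and put $g:=l*\psi'$, so that $Kg=\psi$. On the line,
$|\hat g(\omega)|=c|\omega|^{H+1/2}|\hat\psi(\omega)|$. By Plancherel's theorem,
\[
\|g\|^2\le C[\psi]^2,\qquad
[f]^2:=\iint_{\R^2}\frac{|f(t)-f(s)|^2}{|t-s|^{2+2H}}\,dt\,ds .
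\]
The $\psi_j$ have the same sign and essentially disjoint supports. Their cross terms are
therefore nonpositive, and $[\psi]^2\le\sum_j[\psi_j]^2$.

Let $f(t):=\ln(1+t^+)$. For $u>0$ we have
$\int|f(t+u)-f(t)|^2\,dt\le C\min(u^2,u\ln^2(2+u))$, so $[f]<\infty$ because
$0<H<1/2$. The function $-\psi_j/2$ is the minimum of $f((t-t_j)/w_j)$ and
$f((t_{j+1}-t)/w_j)$. Since $[\min(f_1,f_2)]^2\le[f_1]^2+[f_2]^2$, scaling gives
$[\psi_j]^2\le Cw_j^{-2H}$. By \eqref{eq:sumw}, $\|g\|^2\le CN^{2-\theta}$.

Take $z:=Nz^*+g$. As $\langle z^*,g\rangle=\psi(T)/\Sigma=0$, we have
$\|z\|^2=N^2/\Sigma+\|g\|^2$.

\emph{The orthogonal control.} Choose $y$ so that $A=0$ on $I_{N-1}$ and, for $j\le N-2$,
\[
A=C_2Nz_j\ \text{ on }[t_j,t_j+w_j],\qquad A=\rho Nz^*\ \text{ on the rest of }I_j .
\]
Then $\orth y=A-\rho Nz^*-\rho g$. Since $N^2\int_{I_{N-1}}(z^*)^2\le CN$,
\eqref{eq:sumw} gives $\|y\|^2\le CN^{2-\theta}$.

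\emph{Survival.} On $I_j$ we have $a^h\asymp e^{j+\psi}$. Also $e^\psi\ge\frac14$ on
$[t_j,t_j+w_j]$, and $\int_{I_j}e^\psi\le2w_j$. Take $\Gamma=2$. During $I_j$, the
function $\underline x$ first gains at least $cC_2Nz_jw_je^j$ and then loses at most
$CNz_jw_je^j$, with $c$ and $C$ independent of $C_2$. Fix $C_2$ so that the gain is at
least twice the loss. Then $\underline x\ge x_0$, and the interval $I_{N-2}$ gives
$\underline x_T\ge x_0+N^{-C}e^N$. For large $C_1$ the control is thus $(2,x_0)$-robust at
level $e^n$. Lemma~\ref{lem:robust} yields
\[
-\ln P(k)\le\frac{N^2}{2\Sigma}+CN^{2-\theta}\le\frac{n^2}{2\Sigma}+Cn^{2-\theta}.\qedhere
\]
\end{proof}

\subsection{Every Record Has a Price}
The converse rests on a dichotomy. Each unit rise of the record is either fast, which is
expensive for the volatility, or slow, which is expensive for survival. The following
estimate prices the fast rises.

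\begin{lemma}[Disjoint Increments]\label{lem:increments}
Let $(s_j,\tau_j)$, $1\le j\le q$, be disjoint subintervals of $[0,T]$ of length at most
$w$. Then for every $g\in L^2$,
\[
\sum_{j\le q}\bigl((Kg)_{\tau_j}-(Kg)_{s_j}\bigr)\le C\sqrt{q\,w^{2H}}\;\|g\| .
\]
\end{lemma}
\begin{proof}
The sum is $\langle g,f\rangle$, where
$f(s):=\sum_j(\kk(\tau_j-s)-\kk(s_j-s))$ and $\kk=0$ on $(-\infty,0]$. By the
Mandelbrot--Van Ness representation \cite{MVN}, $\int_\R f^2$ is a constant multiple of
the variance of the corresponding sum of increments of fractional Brownian motion. For
$H<1/2$, increments over disjoint intervals are negatively correlated. So this variance is
at most $qw^{2H}$.
\end{proof}

\begin{proposition}[Lower Bound on the Excess Cost]\label{prop:price}
For large $n$, we have $\Delta\ge-Cn\ln n$. If $\rho<0$, then $\Delta\ge cn^{2-\theta}$.
\end{proposition}
\begin{proof}
Let $\Q:=\Prob(\,\cdot\mid E_m)$, and write F\"ollmer's drift as $nh$. Then
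$\E^\Q\|h\|^2=1/\Sigma+2\Delta/n^2$, which is bounded by Proposition~\ref{prop:spikes}.
The processes $\varphi=Kz$ and $M$ are now random and adapted. We have
$a=\sigma e^{n\varphi}$ with $\sigma:=\alpha e^{\widetilde Y}$, and $\|\sigma\|_\infty$
has all moments by Fernique's theorem.

\emph{Step 1: the excess energy.} Put $\hat a:=e^{n(\varphi-M)}\le1$ and
$\widehat N_t:=\int_0^t\sigma\hat a\,d\widetilde W$, so that
$\E^\Q\|\widehat N\|_\infty^2\le C$. Since $X>0$ and $M$ is nondecreasing, \eqref{eq:X}
gives
\begin{equation}\label{eq:u}
0<X_te^{-nM_t}\le x_0+n\int_0^t\sigma\hat aA\,ds+\widehat N_t .
\end{equation}
Taking $t=T$ shows that $\E^\Q e^{n(1-M_T)}\le Cn$. By Jensen's inequality,
$\E^\Q M_T\ge1-Cn^{-1}\ln n$. Consequently
\begin{equation}\label{eq:excess}
\mathcal E:=\|h\|^2-\frac{2M_T-1}\Sigma\qquad\text{satisfies}\qquad
\E^\Q\mathcal E\le\frac{2\Delta}{n^2}+\frac{C\ln n}n .
\end{equation}
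If $M_T=0$, then $\mathcal E\ge1/\Sigma$. Otherwise let $\tau>0$ be the first time at
which $\varphi=M_T$, and put
\[
\Sigma_\tau:=\nu^2\tau^{2H},\qquad z^\tau:=\kk(\tau-\cdot)\one_{[0,\tau)}/\Sigma_\tau,\qquad
g:=h-(M_Tz^\tau,0).
\]
Then $g$ is orthogonal to $(z^\tau,0)$, so
\begin{equation}\label{eq:pyth}
\mathcal E=\|g\|^2+M_T^2\Bigl(\frac1{\Sigma_\tau}-\frac1\Sigma\Bigr)+\frac{(M_T-1)^2}\Sigma\ge0 .
\end{equation}
This proves the first claim.

Now let $\rho<0$. Fix $C_1$ so that
$G:=\{\|\widetilde Y\|_\infty\le C_1,\ \|\widehat N\|_\infty\le C_1\}$ has
$\Q$-probability at least $\frac12$ for all large $n$. By \eqref{eq:excess}, and since
$\theta<1$, it suffices to prove that $\mathcal E\ge cn^{-\theta}$ on $G$. The rest of the
argument is pathwise. We may assume that $\mathcal E$ is smaller than a suitable constant.
Then \eqref{eq:pyth} gives
\[
|M_T-1|\le\tfrac12,\qquad\tau\ge T/2,\qquad\sqrt\Sigma\,\|g\|\le M_T/12 .
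\]

\emph{Step 2: little time is spent near the record.} On $[0,\tau)$ we have
$A=\rho M_Tz^\tau+\ee\cdot g\le-c+|g|$. Put $\mu:=\int_0^\tau\hat a\,ds$. By \eqref{eq:u}
at time $\tau$ and Cauchy--Schwarz, $0\le C+n(-c\mu+C\sqrt\mu\,\|g\|)$. Hence
\begin{equation}\label{eq:mu}
\mu\le C\bigl(\|g\|^2+n^{-1}\bigr).
\end{equation}

\emph{Step 3: counting records.} Let $g_1$ be the first component of $g$. By scaling,
\[
\varphi_t=M_T\,\varphi^*(Tt/\tau)+(Kg_1)_t\quad(t\le\tau),\qquad\|Kg_1\|_\infty\le M_T/12 .
\]
Put $w:=n^{-2/(1+2H)}$, so that $w=o(1/n)$ and $n^2w^{2H}=1/w$. For large $n$ there are at
least $n/7$ integers $j$ with $M_T/3\le j/n\le2M_T/3$. For each of them, let $\tau_j$ be
the first time at which $\varphi=j/n$, and let $s_j$ be the last earlier time at which
$\varphi=(j-1)/n$. The intervals $(s_j,\tau_j)$ are disjoint, lie in $[0,\tau]$, and carry
$\hat a\ge e^{-1}$.

The number of $j$ with $\tau_j-s_j>w$ is therefore at most $e\mu/w$. Suppose instead that
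$\tau_j-s_j\le w$. Since $\varphi^*(T\tau_j/\tau)\in[\frac14,\frac34]$,
\eqref{eq:profile} shows that $\varphi^*(T\cdot/\tau)$ increases by at most $Cw$ on
$[s_j,\tau_j]$. So $Kg_1$ increases by at least $1/(2n)$ there. By
Lemma~\ref{lem:increments}, the number of such $j$ is at most
$Cn^2w^{2H}\|g\|^2=C\|g\|^2/w$.

Adding the two counts and using \eqref{eq:mu} gives $nw\le C(\|g\|^2+n^{-1})$. As
$nw=n^{-\theta}$ and $\theta<1$, we conclude that
$\mathcal E\ge\|g\|^2\ge cn^{-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Combine Propositions~\ref{prop:spikes} and~\ref{prop:price} with
$n=(1-\beta)k+O(1)$ and Lemma~\ref{lem:transfer}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Both questions of Section~\ref{sec:problem} now have answers. There is a general wing
formula for the class (A1)--(A2): the tail exponent is the least action of a surviving
path (Theorem~\ref{thm:action}). The factor $s_\rho$ is not general. For Gaussian
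log-volatility with a positive convolution kernel, rough or regular, it is the largest
reduction of the wing that survival can cause (Proposition~\ref{prop:matters}). It is
attained in the one-factor Markov models of Table~\ref{tab:wings}. Rough volatility avoids
it by setting its records in short spikes, and pays instead at order
$k^{(1+6H)/(1+2H)}$.

Three problems remain open. The first is the constant in Theorem~\ref{thm:second}, which
we expect to come from optimizing the shape and spacing of the spikes. The second is to
minimize $J$ explicitly for two-factor models and for $H>1/2$. The third is to extend
Theorem~\ref{thm:action} to volatilities that can vanish.

\end{document}
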